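\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Rd}{\mathcal R^2}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sM}{\mathsf M}
\newcommand{\se}{\mathsf e}
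\newcommand{\cc}{\mathfrak c}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf A short proof of the Biasco--Chierchia theorem\\ on primary and secondary KAM tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Biasco and Chierchia proved that, for a generic real--analytic potential $f$ on $\T^n$, the maximal KAM tori of $\frac12|y|^2+\e f(x)$ fill a bounded region up to two sets: a neighbourhood of the double resonances of order less than $K$, of measure $O(\e K^{\gamma})$, and a set of measure at most $e^{-K/\cc}$. We give a short proof, with $\gamma=6n+4$ in place of $11n+4$. The only result of perturbation theory that we quote is the classical KAM theorem.

The main simplification concerns the twist near the separatrices created by simple resonances. When it is computed in the right coordinates, it is a regular perturbation of the twist of a system with one degree of freedom.
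\end{abstract}

\section*{Introduction}

When a non--degenerate integrable Hamiltonian undergoes an analytic perturbation of size $\e$, most of its Lagrangian tori are only slightly deformed. In a bounded region these \emph{primary} tori miss a set of measure $O(\sqrt\e)$ \cite{N81,P82}. The pendulum shows that the exponent is sharp. It also shows that the missing set need not be chaotic, since a resonance creates \emph{secondary} tori.

Arnold, Kozlov and Neishtadt \cite[Remarks 6.17, 6.18]{AKN} conjectured what is left, generically, when tori of both kinds are counted. For $n\ge3$ degrees of freedom they expected a set of measure of order $\e$. For $n=2$ they expected an exponentially small set, provided the two frequencies do not vanish together. For natural systems,
\begin{equation}\label{ham}
H(y,x)=\tfrac12|y|^2+\e f(x),\qquad (y,x)\in\R^n\times\T^n,\quad \T=\R/2\pi\Z,
\end{equation}
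Biasco and Chierchia \cite{BC} proved the corresponding upper bounds, up to a power of $|\log\e|$ when $n\ge3$. Their proof builds on three earlier papers, devoted to averaging \cite{BCav}, to a uniform normal form at simple resonances \cite{BCnf}, and to complex action--angle variables \cite{BCaa}. Its core is a twist theorem near separatrices, obtained by applying a differential operator of order $3n^2-2n-1$ to a regularized Hessian determinant. An extension to convex kinetic energies is outlined in \cite{BBCZ}. Secondary tori at a single resonance are studied in \cite{MNT}, and tori near a separatrix of a fixed integrable system in \cite{Med}.

\smallskip
This paper gives a much shorter proof. The plan is that of \cite{BC}: discard the double resonances, average, integrate the averaged system, check its twist, and apply KAM theory. We also take from \cite{BC,BCav} the class of potentials, the use of two Fourier scales, and the comparison of high resonances with a pendulum. Three changes shorten the work.

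\smallskip\noindent
\emph{The twist is a regular perturbation problem.} Let $z$ be the distance in energy from a separatrix, $I=\cI(z,J)$ the resonant action, and $J$ the other actions. Expanding the Hessian determinant of the integrable Hamiltonian $h(I,J)$ entry by entry produces terms of order $z^{-2}$, up to logarithms, which seem to dominate (see \cite{BC2}). These terms cancel. Writing the Hessian in the coordinates $(z,J)$, we find
\[
-z\,\cI_z^3\,\det h''=z\,\cI^0_{zz}+\text{(a uniformly small error)},
\]
where $\cI^0$ is the action of a fixed one--dimensional system. At a separatrix $z\cI^0_{zz}$ has a non--zero limit, so the twist does not vanish there. For a single integrable system, Kolmogorov's condition near hyperbolic singularities is known from Kn\"orrer \cite{Kn} and Zung \cite{Zu}. Here we need, and prove, a version that is uniform in the system.

\smallskip\noindent
\emph{The argument is local.} After a rescaling, $\e=1$ and the action domain is a large ball. We work near one point at a time, and a second rescaling reduces every relevant resonance to a small perturbation of one of finitely many models. Uniformity then comes from compactness, and no global normal form is needed.

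\smallskip\noindent
\emph{Polynomial bounds suffice.} The averaging remainder can be made smaller than any prescribed power of the distance $\lambda$ kept from the separatrices. Periods are $O(|\log\lambda|)$, so Gronwall's inequality controls the complex action--angle variables by powers of $\lambda$. We never need to know which powers.

\section{Results and Remarks}

We use the following terminology.
\begin{itemize}
\item A \emph{maximal KAM torus} is an invariant, real--analytically embedded $n$--torus on which the flow is analytically conjugate to a linear flow with Diophantine frequency.
\item $\cG^n$ is the set of $k\in\Z^n$ with coprime entries whose first non--zero entry is positive. We write $|k|_1=\sum|k_j|$.
\item A \emph{double resonance} is a set $\{y: y\cdot k=y\cdot\ell=0\}$ with $k,\ell\in\cG^n$ independent. Its \emph{order} is $\max\{|k|_1,|\ell|_1\}$.
\item For $f=\sum_\ell f_\ell e^{\ii\ell\cdot x}$ we set $\|f\|_s=\sup_\ell|f_\ell|e^{|\ell|_1s}$ and $\pi_kf(\theta)=\sum_{j\in\Z}f_{jk}e^{\ii j\theta}$.
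\item $B_r(y)$ and $\BB_r(y)$ are the real and the complex open Euclidean balls. The centre is omitted when it is $0$. By $\meas$ we mean outer Lebesgue measure.
\end{itemize}

\begin{definition}[\cite{BC}]
$\mathbb G^n_s$ is the class of real functions $f$ on $\T^n$, with zero average and $\|f\|_s\le1$, such that
\begin{align}
&\liminf_{k\in\cG^n,\ |k|_1\to\infty}|f_k|\,e^{|k|_1s}|k|_1^n>0,\label{P1}\\
&\pi_kf\ \text{is a Morse function with distinct critical values for every }k\in\cG^n.\label{P2}
\end{align}
\end{definition}

\subsection*{Main results}

Let $\Rd$ be the set of $y\in B_1$ for which there are linearly independent $k,\ell\in\Z^n$ with
\begin{equation}\label{R2}
|k|_1,\,|\ell|_1<K,\qquad |y\cdot k|,\,|y\cdot\ell|<\sqrt\e\,K^{2n+2}.
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$, $s>0$, $f\in\mathbb G^n_s$ and $\gamma=6n+4$. There is $\cc>1$ such that, for all $K\ge\cc$ and $0<\e\le1$, there are sets $\cA\subseteq B_1\times\T^n$ and $\cT\subseteq\R^n\times\T^n$ with the following properties.
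\begin{itemize}
\item[\rm(i)] $B_1\times\T^n\subseteq(\Rd\times\T^n)\cup\cA\cup\cT$.
\item[\rm(ii)] $\Rd$ is a neighbourhood in $B_1$ of the double resonances of order less than $K$. It lies within distance $2\sqrt\e K^{2n+3}$ of their union, and $\meas\Rd\le18^n\e K^\gamma$.
\item[\rm(iii)] $\meas\cA\le e^{-K/\cc}$.
\item[\rm(iv)] $\cT$ is a union of maximal KAM tori of the Hamiltonian \eqref{ham}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
For small $\e$, the points of $B_1\times\T^n$ that lie on no maximal KAM torus form a set of measure $O(\e|\log\e|^{6n+4})$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $n=2$. For small $\e$ and all $0<a<1$, the points with $\e^{a/2}<|y|<1$ that lie on no maximal KAM torus form a set of measure at most $\exp\big(-\e^{-(1-a)/14}/(2\cc)\big)$.
\end{corollary}

\subsection*{Remarks}

$(\mathrm R_1)$ Theorem 1.1 of \cite{BC} has the exponent $11n+4$ and assumes $\|f\|_s=1$ and $\e K^{11n+4}\le1$. It is therefore contained in Theorem~\ref{main}.

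\smallskip\noindent
$(\mathrm R_2)$ Apart from textbook analysis, the proof uses only Theorem~\ref{KAM}, which concerns primary tori of non--degenerate systems. No result of \cite{BC,BCav,BCnf,BCaa} is used.

\smallskip\noindent
$(\mathrm R_3)$ Because we argue by compactness, we do not express $\cc$ through a list of parameters of $f$, as is done in \cite{BC}. The lower bound in the conjecture, and the removal of the logarithm in Corollary~\ref{cor1}, are not addressed here.

\section{Prerequisites}

We write $y^2=y\cdot y$ and $\T^n_\sigma=\{x:|\Im x_j|<\sigma\}/2\pi\Z^n$. The letters $c,C$ denote positive constants that may change from line to line.

For a Hamiltonian $G$, let $\cN(G)$ be the set of points of its real domain that lie on no maximal KAM torus. Such tori are preserved by real--analytic symplectic embeddings, and by multiplying the Hamiltonian or the symplectic form by a positive constant. In particular, the substitution $y\to\sqrt\e\,y$ reduces \eqref{ham} to
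\[
H_1=\tfrac12y^2+f(x).
\]

\subsection{Averaging}

The next lemma follows the usual scheme of many small steps \cite{N84,P93}. As in \cite{BCav}, it is important to lose only $O(1/K)$ of the analyticity width. Here constants depend only on $n$ and $s$, and $\alpha:=K^{2n+2}$.

\begin{lemma}\label{average}
Let $\|f\|_s\le1$ and let $K$ be large. Let $\Lambda$ be $\{0\}$ or $\Z k$, and suppose that $y_0\in\R^n$ satisfies $|y_0\cdot\ell|\ge\alpha$ for all $\ell$ in
\[
Z:=\{\ell\in\Z^n\setminus\Lambda:\ |\ell|_1<K\}.
\]
Then there is a real--analytic symplectic embedding $\Psi$ of $B_K(y_0)\times\T^n$ such that $\Psi(B_2(y_0)\times\T^n)\supseteq B_1(y_0)\times\T^n$ and
\begin{equation}\label{nf}
H_1\circ\Psi=\tfrac12y^2+\sum_{\ell\in\Lambda}\big(f_\ell+g_\ell(y)\big)e^{\ii\ell\cdot x}+f_*(y,x).
\end{equation}
The functions $g_\ell$ and $f_*$ are holomorphic on $\BB_K(y_0)$ and $\BB_K(y_0)\times\T^n_{s/2}$ respectively, where
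\begin{equation}\label{nfest}
|g_\ell|\le CK^{-2n}e^{-|\ell|_1(s-2/K)},\qquad |f_*|\le e^{-Ks/4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m=\lceil K\rceil$, $r=\alpha/(2K)$, $M=(3K)^n$ and
\[
W_t=\BB_{r(1-t/(2m))}(y_0)\times\T^n_{s-(1+t/m)/K},\qquad 0\le t\le m.
\]
On $W_0$ we have $|y\cdot\ell|\ge\alpha/2$ for $\ell\in Z$, and $\sum|f_\ell e^{\ii\ell\cdot x}|\le\sum e^{-|\ell|_1/K}\le M$. Let $\Pi$ be the projection on the modes in $Z$. Starting from $f^0=f$, we construct Hamiltonians $\frac12y^2+f^j$ on $W_j$ with
\begin{equation}\label{ind}
|f^j|\le5M,\qquad \epsilon_j:=\sup_{W_j}\sum_{\ell\in Z}|f^j_\ell(y)e^{\ii\ell\cdot x}|\le MK^{-j}.
\end{equation}

Given $f^j$, let $\phi^t_j$ be the Hamiltonian flow of
\[
\chi=\sum_{\ell\in Z}\frac{f^j_\ell(y)}{\ii\,\ell\cdot y}\,e^{\ii\ell\cdot x},\qquad|\chi|\le2\epsilon_j/\alpha .
\]
Along this flow the derivative of $\frac12y^2$ is $-\Pi f^j$. Increasing $t$ by $\frac12$ shrinks $W_t$ by at least $c\alpha K^{-2}$ in $y$ and $cK^{-2}$ in $x$. By Cauchy's estimates, on $W_{j+1/2}$,
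\[
|\dot y|\le CK^2\epsilon_j/\alpha\le CK^{-n-j},\qquad|\dot x|\le CK^2\epsilon_j/\alpha^2\le CK^{-3n-2}.
\]
Hence $\phi_j^t$ maps $W_{j+1}$ into $W_{j+1/2}$ for $0\le t\le1$. Moreover, any function $G$ holomorphic on $W_j$ satisfies $|G\circ\phi_j^t-G|\le CK^4\alpha^{-2}\epsilon_j\sup|G|$ on $W_{j+1}$. Composing with $\phi_j^1$ gives
\[
f^{j+1}=f^j-\Pi f^j+R^j,\qquad R^j=f^j\circ\phi_j^1-f^j-\int_0^1\big(\Pi f^j\circ\phi_j^t-\Pi f^j\big)\,dt,
\]
and $|R^j|\le CK^{-3n}\epsilon_j$ on $W_{j+1}$. Each Fourier term of $R^j$ is bounded by $\sup|R^j|$, and $\#Z\le M$. So $\epsilon_{j+1}\le CK^{-2n}\epsilon_j\le\epsilon_j/K$. Also $|f^{j+1}|\le M+2\sum_{i\le j}\epsilon_i\le5M$. This proves \eqref{ind}.

Set $\Psi=\phi_0^1\circ\dots\circ\phi_{m-1}^1$, and note that $r/2\ge K$. In total the flows move $y$ by less than $1$, so running them backwards gives the stated inclusion. For $\ell\in\Lambda$, the function $g_\ell=f^m_\ell-f_\ell$ is a Fourier coefficient of $\sum_jR^j$, and this sum is $O(K^{-2n})$ on $W_m$. This is the first bound in \eqref{nfest}. Finally, on $\BB_K(y_0)\times\T^n_{s/2}$ the modes of $f^m$ outside $\Lambda$ add up to at most
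\[
\epsilon_m+5M\sum_{|\ell|_1\ge K}e^{-|\ell|_1(s/2-2/K)}\le e^{-Ks/4}.\qedhere
\]
\end{proof}

\subsection{A standard form at simple resonances}\label{standard}

Put $\sigma=s/2$. Fix a real Morse function $V$ on $\T$ that has distinct critical values and a bounded holomorphic extension to $\T_\sigma$.

\begin{definition}
Let $L\ge2$ and $0<\lambda\le1/L$. A real--analytic Hamiltonian on $B_L\times\T^n$ is in \emph{$(V,L,\lambda)$--standard form} if it is given by
\[
\cH=\cH_0+u(y,x),\qquad\cH_0=\omega\cdot y+\tfrac12y^2+V(k\cdot x)+w(y,k\cdot x),
\]
where $\omega\in\R^n$ is arbitrary, $k\in\cG^n$, the functions $w$ and $u$ are real--analytic, and
\[
2^{|k|_1}\le1/\lambda,\qquad\sup_{\BB_L\times\T_\sigma}|w|\le1/L,\qquad\sup_{\BB_L\times\T^n_\sigma}|u|\le\lambda^L.
\]
\end{definition}

Theorem~\ref{main} will follow from Lemma~\ref{average} and the next statement.

\begin{theorem}\label{model}
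There is $L=L(V)$, depending only on $n,s,V$, such that every Hamiltonian in $(V,L,\lambda)$--standard form satisfies
\[
\meas\big(\cN(\cH)\cap(B_1\times\T^n)\big)\le\sqrt\lambda.
\]
\end{theorem}

\noindent\textbf{Convention.} From here to the end of \S\ref{proofmodel}, constants, including those in $O(\cdot)$, depend only on $n,s,V$ and on an energy $E_0$. In the end $E_0$ will range over a finite set determined by $n,s,V$. Constants never depend on $L,\lambda,k,\omega,w,u$, and $L$ is taken large in terms of them.

\smallskip
Choose an orthogonal matrix $\mathsf R$ with first row $k/|k|$, and put
\[
(p,J)=\mathsf Ry,\qquad(q,\hat q)=|k|\,\mathsf Rx,\qquad(a,\hat\omega)=\mathsf R\omega,
\]
where $p,q,a$ are scalars. This multiplies the symplectic form by $|k|$ and volumes by $|k|^n\ge1$. We have $q=k\cdot x$ and
\begin{equation}\label{H0}
\cH_0=\hat\omega\cdot J+\tfrac12J^2+ap+\tfrac12p^2+V(q)+w(p,J,q).
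\end{equation}
The angles $(q,\hat q)$ run over $\R^n/\Gamma$, where $\Gamma=2\pi|k|\,\mathsf R\Z^n$.

\begin{lemma}\label{lattice}
There are a vector $\beta$ and a matrix $\hat\sM$ such that the matrices
\[
\sM_\nu=\begin{pmatrix}2\pi&0\\ \nu\beta&\hat\sM\end{pmatrix},\qquad\nu\in\{0,\pm1\},
\]
satisfy $\Gamma=\sM_1\Z^n$ and $\|\sM_\nu^{\pm1}\|\le\lambda^{-C}$.
\end{lemma}

The proof is in the Appendix.

\subsection{Action functions of 1D Hamiltonians}

Consider a periodic orbit of a Hamiltonian $F(p,q)$ on $\R\times\T$, with energy $E$ and period $T$. Its action is $\cI=\frac1{2\pi}\oint p\,dq$, the orientation being that of the flow. When $E$ and $F$ vary,
\begin{equation}\label{variation}
2\pi\,\delta\cI=\oint(\delta p\,dq-\delta q\,dp)=\int_0^T(F_p\,\delta p+F_q\,\delta q)\,dt=\int_0^T(\delta E-\delta F)\,dt .
\end{equation}
In particular $2\pi\,\partial_E\cI=T$.

Let $F^0=\frac12p^2+V(q)$. Fix $E_1>\min V$, and fix $R>0$ with $\frac12R^2>E_1+\max|V|+3$. Let $X$ be the Banach space of bounded holomorphic functions on $\{|p|<R+2\}\times\T_\sigma$. Level sets of real $F\in X$ are always taken in $[-R,R]\times\T$.

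We treat $F$ itself as a parameter. The implicit function theorem and the analytic dependence of flows on parameters hold for parameters in a Banach space \cite[Ch.~X]{D}. The expansion \eqref{action} below is classical; for versions with parameters see \cite{BFS,BCaa}.

\begin{lemma}\label{actions}
Let $\min V\le E_0\le E_1$. There are $0<r\le\frac12$, a ball $\cU\subset X$ centred at $F^0$, and a bounded holomorphic function $\se$ on $\cU$, real for real $F$ and with $\se(F^0)=E_0$, such that the following holds.

For real $F\in\cU$ and real $z$ with $0<|z|<r$, one has $|\nabla F|^2\ge c|z|$ on the level $\{F=\se(F)+z\}$. The components of these levels form finitely many continuous families $\cC(z,F)$ of periodic orbits, each defined either for $0<z<r$ or for $-r<z<0$. The action of each family is
\begin{equation}\label{action}
\cI(z,F)=\sA(z,F)+\sB(z,F)\,z\log|z|,
\end{equation}
with $\sA,\sB$ bounded and holomorphic on $\{z\in\mathbb C:|z|<r\}\times\cU$. One of two cases occurs:
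\begin{itemize}
\item[\rm(H)] $\sB(0,F^0)\ne0$, and $\cI_z\ge c\,\big|\log|z|\big|$ along the family;
\item[\rm(R)] $\sB\equiv0$, $|\sA_z|\ge c$ on the complex domain, and $\sA_{zz}(\cdot,F^0)\not\equiv0$.
\end{itemize}
In both cases $c\le\cI_z\le C\big|\log|z|\big|$ along the family.
\end{lemma}

\begin{proof}
We shrink $r$ and $\cU$ whenever needed. The levels in question then lie in any prescribed neighbourhood of the compact set $\Sigma=\{F^0=E_0\}$. This set contains at most one critical point of $F^0$. If it contains none, put $\se\equiv E_0$.

Otherwise the critical point continues holomorphically in $F$, and we let $\se(F)$ be the critical value. Write $F-\se(F)$, by Taylor's formula at the critical point, as a quadratic form with holomorphic coefficients, and complete the square. This gives coordinates $(\xi,\eta)$ on a fixed polydisc $|\xi|,|\eta|<3b$, holomorphic in $F$ and real for real $F$, in which
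\[
F-\se(F)=\xi^2+\eta^2\quad\text{(minimum)},\qquad F-\se(F)=\xi\eta\quad\text{(saddle)}.
\]
The bound on $\nabla F$ follows near the critical point, and is clear elsewhere. The nearby levels are made of pieces of three kinds.

\emph{Regular pieces.} Outside the box $|\xi|,|\eta|<b$, the set $\Sigma$ consists of regular closed orbits and, in the saddle case, of two orbit segments joining sides of the box. Each piece runs between transversal sections, so it continues to the level $\{F=\se(F)+z\}$. Its initial point and time of flight are holomorphic in $(z,F)$ by the implicit function theorem. Hence so is $\int p\,dq$.

\emph{Circles around a minimum.} On $(\xi,\eta)=\sqrt z(\cos t,\sin t)$, the integral $\oint p\,dq$ is holomorphic in $(\sqrt z,F)$. It is even in $\sqrt z$, as the shift $t\to t+\pi$ shows. So it is holomorphic in $(z,F)$.

\emph{Arcs near a saddle.} Up to reflections, each of the two arcs in the box is given by $\xi\eta=t$, $t/b\le\xi\le b$, where $t=|z|$. Expand $p\,dq$ in the forms $\xi^i\eta^jd\xi$ and $\xi^i\eta^jd\eta$. The coefficients are holomorphic in $F$ and are $O((2b)^{-i-j})$. Along the arc,
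\[
\int\xi^i\eta^j\,d\xi=
\begin{cases}
t^j\log(b^2/t),&j=i+1,\\[2pt]
\dfrac{b^{i+1-j}t^j-b^{j-i-1}t^{i+1}}{i+1-j},&j\ne i+1,
\end{cases}
\]
and symmetrically for $d\eta$. The resulting series converge normally for complex $|t|<b^2$, and the coefficient of $\log t$ is divisible by $t$.

The way the pieces are joined depends only on the sign of $z$. This yields the families and \eqref{action}.

Suppose a family contains an arc near the saddle. Then, for $F=F^0$, its period $2\pi\cI_z$ tends to infinity as $z\to0$. This forces $\sB(0,F^0)\ne0$. Since $\cI_z=\sB\log|z|+O(1)$, we obtain (H).

For any other family, $\sB\equiv0$. Moreover $2\pi\sA_z(0,F^0)>0$, being the period of a regular orbit or of the small oscillations. Suppose that $\sA_{zz}(\cdot,F^0)\equiv0$. By analyticity, the period would be constant on the whole annulus of periodic orbits of $F^0$ containing the family. But this annulus accumulates at a saddle, where the period diverges: raise the energy if the orbits are contractible, and lower it if they are not. This contradiction proves (R).
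\end{proof}

\section{Action--angle charts at simple resonances}

\begin{definition}\label{chart}
Let $0<\rho\le\frac12$, and let $D\subset\R^n$ have diameter at most $1/\rho$. A \emph{$\rho$--chart over $D$} consists of a lattice $\Gamma'=\sM\Z^n$ with $\|\sM^{\pm1}\|\le1/\rho$, and of a real--analytic symplectic map
\[
\Phi:(I,J,\varphi,\hat\varphi)\mapsto(p,J,q,\hat q)
\]
with the following properties. It is holomorphic on the complex $\rho$--neighbourhood of $D\times\R^n/\Gamma'$ and injective on real points. It takes values in $\{|y|<L,\ |\Im(q,\hat q)|<\sigma\}$. Finally, $\cH_0\circ\Phi=h(I,J)$, with $\|h''\|\le1/\rho$ on that neighbourhood.
\end{definition}

Note that $|u\circ\Phi|\le\lambda^L$ in any chart. We distinguish two cases, according to the size of the number $a$ in \eqref{H0}.

\subsection{Fast rotations}

\begin{proposition}\label{fast}
There is $a_0=a_0(n,s,V)$ such that, if $|a|\ge a_0$, there is a $\lambda^C$--chart over $B_2$ with $\Gamma'=\Gamma$, $|\det h''|\ge\frac12$ on $B_2$, and $\Phi(B_2\times\R^n/\Gamma)\supseteq B_1\times\R^n/\Gamma$.
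\end{proposition}

\begin{proof}
Let $G(p,J,q)=\frac12p^2+V+w$, and let $\langle\cdot\rangle$ be the mean over $q$. For $a_0$ large, the map
\[
v\mapsto-a^{-1}\big(G(I+v,J,q)-\langle G(I+v,J,q)\rangle\big)
\]
is a contraction of the closed unit ball of bounded holomorphic functions $v(I,J,q)$ on $\BB_4\times\T_\sigma$. Its fixed point is real--analytic, has zero mean, and is $O(1/|a|)$. By construction $\cH_0(I+v,J,q)$ does not depend on $q$. It equals
\[
h(I,J)=aI+\hat\omega\cdot J+\tfrac12(I^2+J^2)+\big\langle\tfrac12v^2+V+w(I+v,J,q)\big\rangle .
\]
By Cauchy's estimates, $h''=\Id+O(1/|a|+1/L)$ on $\BB_3$.

The function $U=\int_0^qv\,dq$ is $2\pi$--periodic in $q$. The generating function $Iq+J\cdot\hat q+U$ defines a symplectic map $\Phi$ through
\[
p=I+v,\qquad(\varphi,\hat\varphi)=(q,\hat q)+\partial_{(I,J)}U .
\]
On $\BB_3\times\{|\Im(\varphi,\hat\varphi)|<\sigma/2\}$ this map is $O(1/|a|)$--close to the identity in $C^1$. It commutes with the translations in $\Gamma$, whose first components lie in $2\pi\Z$. With Lemma~\ref{lattice}, this gives all the claims.
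\end{proof}

\subsection{The resonant zone}\label{zone}

Now let $|a|<a_0$. Rename $p+a$ as $p$ and drop a constant, so that
\[
\cH_0=\hat\omega\cdot J+\tfrac12J^2+F_J(p,q),\qquad F_J=F^0+w(p-a,J,q).
\]
Take $E_1=\frac12(a_0+1)^2+\max|V|+1$. At real points with $|y|<1$ we have
\begin{equation}\label{range}
|J|<1,\qquad|p|<R,\qquad\min V-1/L\le F_J\le E_1 .
\end{equation}
For $L$ large, $J\mapsto F_J$ is a holomorphic map from $\{|J|<3\}$ to $X$, and $\|F_J-F^0\|\le1/L$.

Fix $E_0$ and one of the families of Lemma~\ref{actions}. Write $\cI(z,J)$ for $\cI(z,F_J)$, and likewise $\sA(z,J)$, $\sB(z,J)$, $\se(J)$. By Cauchy's estimates, for complex $|z|\le r/2$ and $|J|\le2$,
\begin{equation}\label{close}
\sA(z,J)-\sA(z,F^0),\quad\sB(z,J)-\sB(z,F^0),\quad\se(J)-E_0\quad\text{are }O(1/L)\text{ in }C^2 .
\end{equation}
For real $J$, let $z(I,J)$ be the inverse of the increasing function $z\mapsto\cI(z,J)$. The conditions that $J$ be fixed and $(p,q)\in\cC(z(I,J),F_J)$ define an $n$--torus $\cT(I,J)$. On it, $\cH_0$ takes the value
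\begin{equation}\label{h}
h(I,J)=\hat\omega\cdot J+\tfrac12J^2+\se(J)+z(I,J).
\end{equation}

\begin{proposition}\label{charts}
There is a constant $C_0$ with the following property. Let $|J_0|\le1$, $\lambda\le|z_0|\le r/2$, $I_0=\cI(z_0,J_0)$ and $\rho\le\lambda^{C_0}$. Then there is a $\rho$--chart over $B_\rho(I_0,J_0)$, with $h$ given by \eqref{h}, that maps $\{(I,J)\}\times\R^n/\Gamma'$ onto $\cT(I,J)$.
\end{proposition}

\begin{proof}
Call a real--analytic map \emph{tame} near a real set if it extends holomorphically to the complex $\lambda^C$--neighbourhood of that set, with modulus at most $\lambda^{-C}$. By Cauchy's estimates, derivatives and compositions of tame maps are tame. If a tame scalar equation $G(t,b)=0$ holds at a point where $|G_t|\ge\lambda^C$, its local solution $t(b)$ is tame, by the usual contraction argument.

\emph{The action and a section.} Let $S(E,J)=\cI(E-\se(J),J)$. By \eqref{action}, $S$ is tame near $(\se(J_0)+z_0,J_0)$, and $S_E\ge c$ at this point. So its inverse $E(I,J)$ is tame near $(I_0,J_0)$, and hence so is $h''$.

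Pick $\zeta_0\in\cC(z_0,F_{J_0})$. There $|\nabla F_{J_0}|\ge c\sqrt\lambda$. On the line through $\zeta_0$ in the direction of this gradient, the equation $F_J=E$ therefore has a tame solution $\zeta(E,J)$. For real $(E,J)$ it lies, by continuity, on the orbit of our family with energy $E$.

\emph{The flow.} Lift the angles to $\R^n$. Let $\phi^t$ be the flow of $F_J(p,q)$, viewed as a Hamiltonian in all $2n$ variables. Thus $J$ is constant and $\dot{\hat q}=\partial_JF_J$. Let $P(E,J)$ be the point with $(p,q)=\zeta(E,J)$, the given $J$, and $\hat q=0$, and let $P_0$ be its value at the base point.

The vector field and its derivative are bounded by $C$ in a complex $c$--neighbourhood of the orbit of $P_0$. The period of $\zeta_0$ is $T_0=2\pi\cI_z\le C|\log\lambda|$. By Gronwall's inequality, a complex solution starting at distance $d$ from $P_0$ stays within $de^{CT_0}\le d\lambda^{-C}$ of that orbit for $0\le t\le T_0$, provided $d$ is less than a suitable power of $\lambda$. It then extends to complex times within a fixed distance of $[0,T_0]$. So the flow is tame near $[0,T_0]\times\{P_0\}$.

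\emph{The chart.} With $E=E(I,J)$, define
\[
\Phi(I,J,\varphi,\hat\varphi)=\phi^t(P(E,J))+(0,0,0,\xi),\qquad t=\varphi\,S_E,\quad\xi=\hat\varphi+\varphi\,S_J .
\]
As a function of $(E,J,t,\xi)$, this is the joint flow of the commuting functions $F_J$ and $J$, issued from a Lagrangian section parametrized by their values. It therefore pulls the symplectic form back to $dE\wedge dt+dJ\wedge d\xi$. Since $t\,dE+\xi\cdot dJ=\varphi\,dI+\hat\varphi\cdot dJ$, the map $\Phi$ is symplectic. Clearly $\cH_0\circ\Phi=h$.

By \eqref{variation}, $2\pi S_E$ is the period $T$, and $2\pi S_J=-\int_0^T\partial_JF_J\,dt$. Hence
\begin{equation}\label{period}
\Phi(I,J,\varphi+2\pi,\hat\varphi+\xi')=\Phi(I,J,\varphi,\hat\varphi)+(0,0,2\pi\nu,\xi')\qquad\text{for all }\xi',
\end{equation}
where $\nu\in\{0,\pm1\}$ is the winding number of the orbit around the cylinder. Put $\Gamma'=\sM_\nu\Z^n$. By \eqref{period}, the translation by $(2\pi,\nu\beta)$ becomes the translation by $\nu(2\pi,\beta)\in\Gamma$. The other generators of $\Gamma'$ are unchanged. So $\Phi$ descends to a map from angles in $\R^n/\Gamma'$ to angles in $\R^n/\Gamma$, and it sends $\{(I,J)\}\times\R^n/\Gamma'$ onto $\cT(I,J)$.

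This map is injective on real points. Indeed, two points with the same image have the same $(I,J)$ and the same $\varphi$ modulo $2\pi$. After a translation in $\Gamma'$ they have the same $\varphi$. Their $\hat\varphi$ then differ by an element of $\hat\sM\Z^{n-1}$, so the points coincide.

Finally, $\Phi$ is tame near $\{(I_0,J_0)\}\times[0,2\pi]\times\{0\}$. By \eqref{period} and the linearity in $\hat\varphi$, it extends to the complex $\lambda^C$--neighbourhood of $\{(I_0,J_0)\}\times\R^n$, with derivative at most $\lambda^{-C}$. For $C_0$ large, the complex $\rho$--neighbourhood of $B_\rho(I_0,J_0)\times\R^n/\Gamma'$ is thus mapped within distance $\lambda$ of the real torus $\cT(I_0,J_0)$. It therefore lands in the region required by Definition~\ref{chart}.
\end{proof}

\section{The twist in the resonant zone}

We keep the setting of \S\ref{zone}, and regard $\det h''$ as a function of $(z,J)$.

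\begin{theorem}\label{twist}
There are constants $0<r_0\le r/2$ and $C_1$ such that, for every family attached to $E_0$ and every real $J$ with $|J|\le1$,
\[
\meas\{z:\ 0<|z|<r_0,\ |\det h''|<\lambda^{C_1}\}\le C\lambda .
\]
Here $z$ has the sign for which the family is defined.
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{The Hessian in the coordinates $(z,J)$.}
Let $\Theta$ be the Jacobian matrix of $(I,J)\mapsto(z,J)$, so that $\det\Theta=1/\cI_z$. Differentiating $\cI(z(I,J),J)=I$ twice gives $\Theta^T\cI''\Theta+\cI_z\,z''=0$, where $\cI''$ is the Hessian in $(z,J)$. Put $Q=\Id+\se''(J)$. Since $\Theta$ leaves the $J$--component of a vector unchanged, \eqref{h} gives
\[
h''=\Theta^T\left[\begin{pmatrix}0&0\\0&Q\end{pmatrix}-\frac{\cI''}{\cI_z}\right]\Theta .
\]
Take determinants, and multiply the first row of the bracket by $-z\cI_z$:
\begin{equation}\label{Delta}
\Delta:=-z\,\cI_z^3\det h''=\det\begin{pmatrix}z\,\cI_{zz}&z\,\cI_{zJ}\\[2pt]-\cI_{Jz}/\cI_z&\ Q-\cI_{JJ}/\cI_z\end{pmatrix}.
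\end{equation}
As $|z|\,\cI_z^3\le C$, we have $|\det h''|\ge c|\Delta|$.

\smallskip\noindent
\textbf{Step 2.} \emph{Comparison with $F^0$.}
Let $\Delta^0(z)=z\,\cI_{zz}(z,F^0)$ and $|z|\le r/2$. By \eqref{action},
\begin{equation}\label{zIzz}
z\,\cI_{zz}=\sB+z\,\sA_{zz}+2z(1+\log|z|)\,\sB_z+z^2\log|z|\;\sB_{zz}.
\end{equation}
So $\Delta^0$ is bounded, and \eqref{close} gives $z\cI_{zz}=\Delta^0+O(1/L)$. Again by \eqref{close}, $Q-\Id$ and $\cI_{JJ}$ are $O(1/L)$. The mixed derivative $\cI_{zJ}$ is $O(|\log|z||/L)$ in case (H) and $O(1/L)$ in case (R). In both cases the lower bound on $\cI_z$ in Lemma~\ref{actions} shows that $\cI_{Jz}/\cI_z=O(1/L)$.

The matrix in \eqref{Delta} therefore differs from $\operatorname{diag}(\Delta^0,\Id)$ by $O(1/L)$, and
\begin{equation}\label{key}
\Delta(z,J)=\Delta^0(z)+O(1/L)\qquad\text{uniformly for }0<|z|\le r/2 .
\end{equation}
In case (R) the right side of \eqref{Delta} is holomorphic in $z$, and \eqref{key} holds on the complex disc $|z|\le r/2$.

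\smallskip\noindent
\textbf{Step 3.} \emph{Sub--levels.}
In case (H), \eqref{zIzz} shows that $\Delta^0(z)\to\sB(0,F^0)\ne0$ as $z\to0$. Choose $r_0$ small and then $L$ large. By \eqref{key}, $|\Delta|\ge c$ for $0<|z|<r_0$, so the set in the statement is empty for a suitable $C_1$.

In case (R), $\Delta^0$ is holomorphic and not identically zero. Choose $r_0$ so small that its only zero in $|z|\le r_0$ is the origin, of order $m$ say. For $L$ large, $|\Delta-\Delta^0|\le\frac12|\Delta^0|$ on the circle $|z|=r_0$. By Rouch\'e's theorem $\Delta(\cdot,J)$ has exactly $m$ zeros $z_1,\dots,z_m$ in the disc. The quotient $\Delta/\prod(z-z_j)$ has no zeros there and has modulus at least $c$ on the circle, hence also inside. Thus $|\Delta|\ge c\lambda^m$ for real $z$ outside $m$ intervals of length $2\lambda$.

Any sufficiently small $r_0$ works, so one value serves all the families.
\end{proof}

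\section{KAM tori and proof of the main results}

We use the classical KAM theorem in the following quantitative form. It is \cite[Theorem 1]{BCkam} with Diophantine exponent $n$, and is derived there from \cite{P01}.

\begin{theorem}\label{KAM}
Let $D\subset\R^n$ be any bounded set, $D_r$ its complex $r$--neighbourhood, and $0<\varsigma\le1$. Let $h$ and $u$ be real--analytic on $D_r$ and $D_r\times\T^n_\varsigma$. Put
\[
M=\sup_{D_r}\|h''\|,\qquad d=M^{-n}\inf_D|\det h''|,\qquad\epsilon=\frac{\sup|u|}{Mr^2}.
\]
There is $C_n$, depending only on $n$, such that if $d>0$ and $\epsilon\le d^8\varsigma^{4n+4}/C_n$, then
\[
\meas\big(\cN(h+u)\cap(D\times\T^n)\big)\le C_n\max\{r,\diam D\}^n\,d^{-n-5}\varsigma^{-3n-3}\sqrt\epsilon .
\]
\end{theorem}

The theorem involves no bound on $h'$, which is why $\omega$ may be arbitrary in Theorem~\ref{model}. We only need the fact that its dependence on the data is polynomial.

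\begin{corollary}\label{KAMcor}
There is $N=N(n)$ with the following property. Let $0<\rho\le\frac12$, $\diam D\le1/\rho$, and $\Gamma'=\sM\Z^n$ with $\|\sM^{\pm1}\|\le1/\rho$. Let $h$ and $u$ be real--analytic on the complex $\rho$--neighbourhood of $D\times\R^n/\Gamma'$, with $h$ independent of the angles, $\|h''\|\le1/\rho$ and $|u|\le\eta\le\rho^N$. If $|\det h''|\ge\rho$ on $D$, then
\[
\meas\big(\cN(h+u)\cap(D\times\R^n/\Gamma')\big)\le\rho^{-N}\sqrt\eta .
\]
\end{corollary}

\begin{proof}
The linear symplectic map that multiplies the actions by $\sM^T/2\pi$ and the angles by $2\pi\sM^{-1}$ turns $\Gamma'$ into $2\pi\Z^n$. In the new variables we may take $r,\varsigma,M,d$ between $\rho^{C}$ and $\rho^{-C}$, and $\diam D\le\rho^{-C}$, with $C=C(n)$. Now apply Theorem~\ref{KAM}.
\end{proof}

\subsection{KAM tori of Hamiltonians in standard form}\label{proofmodel}

\begin{proof}[Proof of Theorem~\ref{model}]
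If $|a|\ge a_0$, Proposition~\ref{fast} and Corollary~\ref{KAMcor} bound the measure in question by $\lambda^{L/2-C}$. This is at most $\sqrt\lambda$ for $L$ large.

Let $|a|<a_0$. Cover $[\min V,E_1]$ by finitely many intervals $|E-E_0|<r_0/2$, where $r_0=r_0(E_0)$ comes from Theorem~\ref{twist}. This fixes the finite set of energies $E_0$. By \eqref{close}, for $L$ large and each real $J$ with $|J|<1$, the intervals $|E-\se(J)|<r_0$ cover the range of energies in \eqref{range}. The levels $z=0$ have measure zero. So almost every point with $|y|<1$ lies on a torus $\cT(I,J)$ of one of finitely many families, with $|J|<1$ and $0<|z|<r_0$. It suffices to treat one family.

Call such a torus \emph{good} if $|z|\ge\lambda$ and $|\det h''|\ge\lambda^{C_1}$, and \emph{bad} otherwise. For each $J$, the bad values of $z$ form a set $Z_J$ of measure at most $C\lambda$, by Theorem~\ref{twist}. The corresponding orbits fill a region of the $(p,q)$--cylinder of area
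\[
2\pi\int_{Z_J}\cI_z\,dz\le C\int_{Z_J}\big|\log|z|\big|\,dz\le C\lambda|\log\lambda| .
\]
The map $x\mapsto q=k\cdot x$ sends Lebesgue measure on $\T^n$ to $(2\pi)^{n-1}dq$. By Fubini's theorem, the bad tori therefore fill a set of measure at most $C\lambda|\log\lambda|$ in the variables $(y,x)$.

Let $\rho=\lambda^{C_0+C_1}$. The good points $(I,J)$ form a bounded set, so they are covered by $C\rho^{-n}$ balls of radius $\rho$ centred at good points. Over each ball take the chart of Proposition~\ref{charts}. Apply Corollary~\ref{KAMcor} to $h+u\circ\Phi$, with $\eta=\lambda^L$ and with $D$ the set of good points in the ball. It follows that $\cN(\cH)$ meets the union of the good tori in a set of measure at most $C\rho^{-n-N}\lambda^{L/2}$.

Adding over the families, the total is at most $C\lambda|\log\lambda|+\lambda^{L/2-C}$. Since $\lambda\le1/L$, this is at most $\sqrt\lambda$ for $L$ large.
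\end{proof}

\subsection{KAM tori away from double resonances}

From now on constants depend on $n,s,f$. Recall that $\alpha=K^{2n+2}$.

\begin{proposition}\label{local}
Let $f\in\mathbb G^n_s$ and let $K$ be large. Suppose that the vectors $\ell\in\Z^n$ with $|\ell|_1<K$ and $|y_0\cdot\ell|<\alpha$ span a space of dimension at most one. Then
\[
\meas\big(\cN(H_1)\cap(B_1(y_0)\times\T^n)\big)\le Ce^{-cK}.
\]
\end{proposition}

\begin{proof}
\emph{Choice of the models.} For $k\in\cG^n$ and $\theta\in\T_\sigma$,
\[
\big|\pi_kf(\theta)-2|f_k|\cos(\theta+\arg f_k)\big|\le2\sum_{j\ge2}e^{-j(|k|_1s-\sigma)}\le Ce^{-2|k|_1s}.
\]
By \eqref{P1} there is $N_0$ such that, for $|k|_1>N_0$, we have $|f_k|\ge c|k|_1^{-n}e^{-|k|_1s}$ and the right side above is at most $|f_k|/L(\cos)$. Define
\[
(\mu_k,V_k)=\begin{cases}(2|f_k|,\ \cos),&|k|_1>N_0,\\(1,\ \pi_kf),&|k|_1\le N_0.\end{cases}
\]
Then, for all $k\in\cG^n$,
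\begin{equation}\label{mu}
c\,|k|_1^{-n}e^{-|k|_1s}\le\mu_k\le2 .
\end{equation}
There are finitely many distinct $V_k$, and by \eqref{P2} Theorem~\ref{model} applies to each. Put
\[
L_*=\max_kL(V_k),\qquad\tau=\min\Big\{\frac1{16},\frac s{8L_*}\Big\},\qquad\lambda=e^{-\tau K}.
\]

Let $\Lambda$ be the set of integer points of the space in the statement. It is $\{0\}$ or $\Z k$ with $k\in\cG^n$, and Lemma~\ref{average} applies. Since $\Psi$ preserves measure, it is enough to estimate $\cN(H_1\circ\Psi)$ in $B_2(y_0)\times\T^n$. By Cauchy's estimates, $g_0''=O(K^{-2n})$ on $\BB_{K-1}(y_0)$.

\smallskip\noindent
\emph{The non--resonant case: $\Lambda=\{0\}$ or $|k|_1>\tau K$.} Take $h=\frac12y^2+g_0$. By \eqref{nfest}, the other terms of \eqref{nf} add up to at most $Ce^{-\tau Ks/4}$ on $\BB_K(y_0)\times\T^n_\sigma$. Corollary~\ref{KAMcor}, with $D=B_2(y_0)$ and a constant $\rho$, gives the bound $Ce^{-\tau Ks/8}$.

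\smallskip\noindent
\emph{The resonant case: $|k|_1\le\tau K$.} Write $\mu=\mu_k$, $V=V_k$ and $L=L(V)$. If $|k|_1>N_0$, translate $x$ so that $\arg f_k=0$; this does not affect \eqref{nfest}. Fix $y_1\in B_2(y_0)$ and set
\[
\cH(y,x)=\mu^{-1}\,(H_1\circ\Psi)(y_1+\sqrt\mu\,y,\,x).
\]
We claim that, up to an additive constant, $\cH$ is in $(V,L,\lambda)$--standard form. Take $\omega=(y_1+g_0'(y_1))/\sqrt\mu$, $u=\mu^{-1}f_*(y_1+\sqrt\mu\,y,x)$ and
\begin{align*}
w(y,\theta)={}&\big[\mu^{-1}\pi_kf(\theta)-V(\theta)\big]
+\mu^{-1}\big[g_0(y_1+\sqrt\mu\,y)-g_0(y_1)-\sqrt\mu\,g_0'(y_1)\cdot y\big]\\
&+\mu^{-1}\sum_{j\ne0}g_{jk}(y_1+\sqrt\mu\,y)\,e^{\ii j\theta}.
\end{align*}
On $\BB_L\times\T_\sigma$ the first term is at most $1/(2L)$, by the choice of $N_0$. The second is $O(K^{-2n})$, by Taylor's formula. By \eqref{nfest} and \eqref{mu}, the third is at most
\[
C\mu^{-1}K^{-2n}e^{-|k|_1(s-2/K)}\le CK^{-2n}|k|_1^n\le CK^{-n}.
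\]
So $|w|\le1/L$ for $K$ large. Moreover $2^{|k|_1}\le1/\lambda$, $\lambda\le1/L$, and
\[
|u|\le CK^ne^{\tau Ks}e^{-Ks/4}\le e^{-Ks/8}\le\lambda^L .
\]
This proves the claim.

By Theorem~\ref{model}, $\cN(H_1\circ\Psi)$ meets $B_{\sqrt\mu}(y_1)\times\T^n$ in a set of measure at most $\mu^{n/2}\sqrt\lambda$. The ball $B_2(y_0)$ is covered by $C\mu^{-n/2}$ balls $B_{\sqrt\mu}(y_1)$. The total is at most $C\sqrt\lambda=Ce^{-\tau K/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and of the corollaries}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cT$ be the union of all maximal KAM tori of $H$, and let
\[
\cA=\big((B_1\setminus\Rd)\times\T^n\big)\setminus\cT .
\]
Then (i) and (iv) hold by definition. Item (ii) is elementary and is proved in the Appendix.

By \eqref{R2}, every point $y_0$ of $Y=\e^{-1/2}(B_1\setminus\Rd)$ satisfies the hypothesis of Proposition~\ref{local}. The unit balls centred at a maximal $1$--separated subset of $Y$ cover $Y$. There are at most $C\e^{-n/2}$ of them, since $\e\le1$. Returning to the original variables multiplies measures by $\e^{n/2}$. Hence $\meas\cA\le Ce^{-cK}$, which is at most $e^{-K/\cc}$ for $K\ge\cc$ if $\cc$ is large enough.
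\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1} and~\ref{cor2}]
For the first, take $K=\cc|\log\e|$. For the second, take $K=\frac12\e^{-(1-a)/14}$. When $n=2$ the only double resonance is the origin, so $\Rd\subseteq\{|y|\le2\sqrt\e K^7\}\subseteq\{|y|<\e^{a/2}\}$. If $K\ge\cc$, the claim is item (iii). If $K<\cc$, the claimed bound exceeds $1/e$, and it follows from Corollary~\ref{cor1} for $\e$ small, independently of $a$.
\end{proof}

\appendix
\section{Two elementary proofs}

\begin{proof}[Proof of item {\rm(ii)} of Theorem~\ref{main}]
The set $\Rd$ is open and contains the part in $B_1$ of every double resonance of order less than $K$. Fix $k,\ell$ as in \eqref{R2}, and put $b=\sqrt\e K^{2n+2}$. The Gram determinant $G=|k|^2|\ell|^2-(k\cdot\ell)^2$ is a positive integer.

In the plane spanned by $k$ and $\ell$, the basis dual to $k,\ell$ has lengths $|\ell|/\sqrt G$ and $|k|/\sqrt G$, both less than $K$. The conditions $|y\cdot k|,|y\cdot\ell|<b$ thus confine the projection of $y$ on this plane to a parallelogram of area $4b^2/\sqrt G\le4b^2$, contained in the disc of radius $2bK$. This gives the bound on the distance. The orthogonal component of $y$ lies in a unit ball, of volume at most $2^{n-2}$. There are at most $(3K)^{2n}$ pairs $(k,\ell)$, so
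\[
\meas\Rd\le2^nb^2(3K)^{2n}=18^n\e K^{6n+4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lattice}]
As long as $k$ has two non--zero entries, we can lower $|k|_1$ by adding one of them to, or subtracting it from, the other. After fewer than $|k|_1$ steps we reach a coordinate vector, up to sign. Each step is given by an integer matrix which, like its inverse, has norm at most $2$. So there is $\mathsf U\in\mathrm{GL}(n,\Z)$ with
\[
k^T\mathsf U=(1,0,\dots,0),\qquad\|\mathsf U^{\pm1}\|\le2^{|k|_1}\le1/\lambda .
\]
The matrix $\sM_1=2\pi|k|\,\mathsf R\mathsf U$ generates $\Gamma$ and has first row $(2\pi,0,\dots,0)$. Since $1\le|k|\le1/\lambda$, we have $\|\sM_1^{\pm1}\|\le\lambda^{-C}$. Now $\beta$ and $\hat\sM$ are blocks of $\sM_1$, and $\hat\sM^{-1}$ is a block of $\sM_1^{-1}$. The bounds for every $\nu$ follow.
\end{proof}

\end{document}
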